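\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Rep}{\textup{Rep}_R^{\psi}(H)}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\dd}{\mathfrak{d}}

\title{The $\ell$-modular Stone-von Neumann theorem\\ by independence of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
On donne une preuve courte du théorème de Stone-von Neumann modulaire, dû à J.~Trias, pour le groupe d'Heisenberg sur un corps fini ou local non archimédien de caractéristique différente de $2$. Une trace finie et le lemme de Dedekind suffisent, comme pour le théorème 90 de Hilbert.
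\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Let $H$ be the Heisenberg group over a finite or non-archimedean local field $F$ of characteristic not $2$, and let $R$ be any field admitting a non-trivial smooth character $\psi : F \to R^\times$. We give a short proof of the theorem of J.~Trias that $H$ has exactly one irreducible smooth $R$-representation with central character $\psi$. A finite trace and Dedekind's lemma suffice, as for Hilbert's Theorem 90. The proof needs no Haar measure, no Fourier inversion, no description of a dual group and no complete reducibility.
\end{abstract}

\section*{Introduction}

The Weil representation, and with it the local theta correspondence, can be built from one fact about the Heisenberg group: a non-trivial character of the centre determines an irreducible representation. To set up an $\ell$-modular theta correspondence, J.~Trias \cite{trias} proved this fact over every coefficient field that carries such a character. The purpose of this note is to prove his theorem with fewer means. Once the notation is in place, the proof consists of two short lemmas, and its only tool is the linear independence of characters.

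\subsection{The modular Stone-von Neumann theorem}

Let $F$ be a finite or non-archimedean local field of characteristic not $2$, and let $(W,\langle\,,\rangle)$ be a finite-dimensional symplectic space over $F$. Its Heisenberg group is $H = W \times F$, with the product topology and the multiplication
$$(w,t)(w',t') = \big(w+w',\ t+t'+\tfrac12\langle w,w'\rangle\big).$$
The centre of $H$ is $0 \times F \simeq F$. Fix a field $R$ and a non-trivial smooth character $\psi : F \to R^\times$.

\begin{theorem}[Modular Stone-von Neumann] \label{main}
The group $H$ has an irreducible smooth representation over $R$ with central character $\psi$, and any two such representations are isomorphic.
\end{theorem}

This is Theorem 1 (also numbered 2.1) of \cite{trias}, under the same hypotheses. In particular $R$ need not be algebraically closed or perfect, and $F$ may have residual characteristic $2$. The later results of \cite{trias}, on cocycles, splittings and $\Theta$-lifts, are not considered here.

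The idea is as follows. A self-dual compact open subgroup $A$ of $W$ acts on every smooth representation $V$ with central character $\psi$. The theorem follows at once if $V$ is generated by its $A$-invariant vectors. One obtains an invariant vector by summing the translates of a vector $v$ under a finite quotient of $A$. This trace may be zero. However, moving $v$ first by suitable elements of $H$ weights the terms of the trace by pairwise distinct characters, and Dedekind's lemma then shows that these traces together generate $v$.

\subsection{Earlier proofs}

For unitary representations the theorem is due to Stone \cite{stone}, von Neumann \cite{vn} and Mackey \cite{mackey}. A short recent proof by Bekka \cite{bekka} combines Fell's absorption principle with the Plancherel theorem. For smooth complex representations the standard reference is \cite[Chap.~2, Th.~I.2]{mvw}.

The proof in \cite{trias}, retained in the revised account \cite{trias26}, adapts that of \cite{mvw}. It proves by integration that the representations induced from self-dual subgroups are irreducible. It then embeds any irreducible representation in $\textup{ind}_F^H(\psi)$ by matrix coefficients, and shows by Fourier inversion that $\textup{ind}_F^H(\psi)$ is isotypic. Another route passes through the Hecke algebra of $H$ and Morita theory; see for instance \cite[Lem.~B.7.1]{mw}.

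\paragraph{The closest argument.} The simplest proof known to us is that of Prasad \cite[\S 4.2]{prasad}, written for unitary representations. Mumford \cite[\S 1]{mumford} argues in the same way for finite theta groups. One decomposes $V$ into eigenspaces for $A$, shows that $H$ permutes them transitively, and computes one eigenspace in a model. Over $R$, the first two steps require the following results:
\begin{itemize}[label=$\circ$]
\item every smooth $R$-representation of $A$ is a direct sum of characters, which takes Maschke's theorem and a check that $R$ has the necessary roots of unity;
\item every smooth character of $A$ is of the form $\psi(\langle \cdot , w\rangle)$, which is the duality theorem for $F$ with values in $R$.
\end{itemize}
The proof below uses neither result. It never decomposes $V$, and it only needs certain characters to be distinct, whether or not there are others.

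The subgroup $A$, the induced model and the role of the invariant vector are classical, and we take them from the works above. The device of making a finite sum non-zero by independence of characters comes from the usual proof of Hilbert's Theorem 90 \cite[Chap.~X, \S 1]{serre}. Our contribution is its use in Lemma \ref{generation}, in place of the two results just listed. We have not found this argument in the literature.

\subsection{Contents}

Section \ref{prelim} recalls Dedekind's lemma, with its proof, and writes down the subgroup $A$. Theorem \ref{main} is proved in Section \ref{proofsec}, without appeal to any of the works cited. Section \ref{properties} is not needed for the theorem. It deduces semisimplicity, Schur's lemma, admissibility, the Schr\"odinger model and the projective Weil representation.

\tableofcontents

\section{Preliminaries} \label{prelim}

\subsection{Notation and conventions}

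A representation is smooth if every vector has an open stabiliser. We write $\Rep$ for the category of smooth $R$-representations of $H$ on which the centre acts by $\psi$. The action of $H$ is always denoted by $\rho$. For a subgroup $C$ of $W$, put
$$C^\perp = \{ w \in W \mid \psi(\langle w,c\rangle) = 1 \text{ for all } c \in C \}.$$
If $F$ is local, $\OF$ is its ring of integers and $\varpi$ is a uniformiser. If $F$ is finite, $\OF = F$ and all topologies are discrete.

\subsection{Independence of characters}

\begin{lem}[Dedekind] \label{dedekind}
Let $\chi_1,\dots,\chi_r$ be pairwise distinct homomorphisms from a group $C$ to $R^\times$, and let $u_1,\dots,u_r$ lie in an $R$-vector space. If $\sum_i \chi_i(c) u_i = 0$ for all $c \in C$, then every $u_i$ is zero.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Choose $c_0$ with $\chi_1(c_0) \neq \chi_r(c_0)$. The relations at $c_0c$ and at $c$ give $\sum_{i<r} \chi_i(c)\big(\chi_i(c_0)-\chi_r(c_0)\big)u_i = 0$ for all $c$. Hence $u_1 = 0$, and the numbering was arbitrary.
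\end{proof}

\subsection{A self-dual subgroup}

Let $\dd$ be the largest $\OF$-submodule of $F$ on which $\psi$ is trivial. It is $0$ if $F$ is finite, and it is $\varpi^d\OF$ for some $d \in \mathbb{Z}$ if $F$ is local. Choose a symplectic basis $(e_i,f_i)$ of $W$, with $\langle e_i,f_j\rangle = \delta_{ij}$. Let $X$ and $Y$ be the spans of the $e_i$ and of the $f_i$, and write $w = w_X+w_Y$ accordingly. Set
$$A = \bigoplus_i \big(\OF\, e_i \oplus \dd\, f_i\big), \qquad A_H = A \times F, \qquad \psi_A(a,t) = \psi\big(t - \tfrac12\langle a_X,a_Y\rangle\big).$$
Then $A$ is a compact open subgroup of $W$, and $A_H$ is an open subgroup of $H$.

\begin{lem} \label{selfdual} \
\begin{enumerate}[label=\textup{\alph*)}]
\item We have $A^\perp = A$.
\item Every open subgroup of $A$ contains a subgroup $B$ of finite index in $A$ such that $B = C^\perp$ for some subgroup $C$ of $W$.
\item The map $\psi_A$ is a smooth character of $A_H$ extending $\psi$.
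\end{enumerate}
\end{lem}

\begin{proof}
a) The character $\psi$ is trivial on $t\OF$ exactly when $t \in \dd$. It is trivial on $t\dd$ exactly when $t\dd \subset \dd$, that is, when $t \in \OF$. Apply this to each coordinate.

b) If $F$ is finite, take $B=0$ and $C=W$. Otherwise take $B = \varpi^n A$ and $C = \varpi^{-n}A$ with $n$ large; then $C^\perp = \varpi^n A^\perp = B$.

c) The map is locally constant and equals $\psi$ on the centre. Expanding the group law gives
$$\psi_A\big((a,t)(a',t')\big) = \psi_A(a,t)\,\psi_A(a',t')\,\psi(-\langle a'_X,a_Y\rangle),$$
and the last factor is $1$ because $\langle a'_X,a_Y\rangle \in \dd$.
\end{proof}

\section{Modular metaplectic representations}

\subsection{Proof of the Stone-von Neumann theorem} \label{proofsec}

\begin{theo} \label{svn}
The representation $S = R[H] \otimes_{R[A_H]} \psi_A$ is an irreducible object of $\Rep$, and every irreducible object of $\Rep$ is isomorphic to it.
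\end{theo}

\begin{proof}
Let $V \in \Rep$. The representation $\psi_A^{-1}\rho$ of $A_H$ on $V$ is trivial on the centre, so
$$\tau(a) = \psi_A(a,0)^{-1}\rho(a,0)$$
is a smooth action of $A$ on $V$. Denote its space of invariants by $V^A$. Since the commutator of $(a,0)$ and $(w,0)$ in $H$ is $(0,\langle a,w\rangle)$, we have
\begin{equation} \label{comm}
\tau(a)\,\rho(w,0) = \psi(\langle a,w\rangle)\,\rho(w,0)\,\tau(a) \qquad (a \in A,\ w \in W).
\end{equation}

\begin{lem} \label{generation}
Every $V \in \Rep$ is generated by $V^A$ as a representation of $H$.
\end{lem}

\begin{proof}
Let $V'$ be the subrepresentation generated by $V^A$, and let $v \in V$. By Lemma \ref{selfdual} b), $v$ is fixed under $\tau$ by a subgroup $B = C^\perp$ of finite index in $A$. For $c \in C$, relation \eqref{comm} shows that $B$ also fixes $\rho(c,0)v$. The trace $\sum_{a \in A/B} \tau(a)\rho(c,0)v$ is therefore well defined and lies in $V^A$. Applying $\rho(c,0)^{-1}$ to it and using \eqref{comm} again, we get
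$$\sum_{a \in A/B} \psi(\langle a,c\rangle)\,\tau(a)v \in V' \qquad \text{for all } c \in C.$$
The characters $\psi(\langle a,\cdot\rangle)$ of $C$, for $a \in A/B$, are pairwise distinct because $C^\perp = B$. By Lemma \ref{dedekind} in $V/V'$, each $\tau(a)v$ lies in $V'$. Taking $a=0$ gives $v \in V'$.
\end{proof}

\begin{lem} \label{line}
Let $s_0 = 1 \otimes 1 \in S$. Then $S \in \Rep$ and $S^A = Rs_0 \neq 0$.
\end{lem}

\begin{proof}
The centre acts on $S$ by $\psi$. The generator $s_0$ is fixed by the open subgroup $\ker\psi_A$ of $H$, so $S$ is smooth. The vectors $\rho(w,0)s_0$ form a basis of $S$ when $w$ runs over representatives of $W/A$, chosen to include $0$. By \eqref{comm}, $A$ acts on $\rho(w,0)s_0$ through the character $\psi(\langle \cdot,w\rangle)$. This character is trivial only for $w \in A^\perp = A$.
\end{proof}

By Lemma \ref{generation}, a non-zero subrepresentation of $S$ contains a non-zero invariant vector. By Lemma \ref{line} it contains the generator $s_0$. Thus $S$ is irreducible.

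If $V \in \Rep$ is irreducible, Lemma \ref{generation} provides a non-zero $v \in V^A$. The group $A_H$ acts on $v$ by $\psi_A$, so $h \otimes 1 \mapsto \rho(h)v$ defines a non-zero morphism $S \to V$. Both sides being irreducible, it is an isomorphism.
\end{proof}

This proves Theorem \ref{main}.

\begin{rem}
In the proof of Lemma \ref{generation}, Dedekind's lemma plays the part of the injectivity of the Fourier transform on the finite group $A/B$. Nothing else of harmonic analysis remains. The existence of $\psi$ forces the characteristic $\ell$ of $R$ to differ from the residual characteristic of $F$, but the proof has no need to invoke this, since the trace is never divided by $[A:B]$.
\end{rem}

\subsection{Models and properties} \label{properties}

The properties below are known \cite[\S\S 2.2 and 3.1]{trias}. We record how they follow from the same two lemmas.

\begin{prop} \label{props} \
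\begin{enumerate}[label=\textup{\alph*)}]
\item For every $V \in \Rep$, the map $S \otimes_R V^A \to V$ sending $\rho(h)s_0 \otimes v$ to $\rho(h)v$ is an isomorphism. Hence $V$ is semisimple, and it is irreducible if and only if $\dim_R V^A = 1$.
\item The representation $S$ is absolutely irreducible and admissible, and $\textup{End}_{R[H]}(S) = R$.
\item The representation $S$ is isomorphic to the Schr\"odinger model, that is, to $C_c^\infty(Y,R)$ with the action
$$\big(\rho(w,t)f\big)(y) = \psi\big(t + \langle y,w_X\rangle + \tfrac12\langle w_Y,w_X\rangle\big)\,f(y+w_Y).$$
\end{enumerate}
\end{prop}

\begin{proof}
a) The map is onto by Lemma \ref{generation}. By Lemma \ref{line}, the invariants of its source are $s_0 \otimes V^A$, on which it is injective. Its kernel thus has no non-zero invariant vector, and so vanishes by Lemma \ref{generation}.

b) An endomorphism of $S$ preserves the line $S^A$, which generates $S$, so it is a scalar. For a field extension $R'/R$, the representation $S \otimes_R R'$ is the one given by the same construction over $R'$, so it is irreducible. If $F$ is finite, $S$ is finite-dimensional. If $F$ is local, the vectors fixed by a given open subgroup of $H$ are all fixed by $\tau(\varpi^nA)$ for some $n \geq 0$. They then lie in the span of the finitely many basis vectors $\rho(w,0)s_0$ with $w \in (\varpi^nA)^\perp = \varpi^{-n}A$.

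c) In this model, $\tau(x)$ is multiplication by $\psi(\langle \cdot,x\rangle)$ for $x \in A \cap X$, and $\tau(y)$ is translation by $y$ for $y \in A \cap Y$. A function is therefore invariant exactly when it is supported in $A \cap Y$ and constant there. The invariants form a line, and a) applies.
\end{proof}

The group $\Sp(W)$ acts on $H$ by $g \cdot (w,t) = (gw,t)$. Let $K$ be the compact open subgroup of elements that preserve $A$ and act trivially on $A/2A$.

\begin{cor}[Weil representation]
For each $g \in \Sp(W)$ there is an operator $M_g \in \textup{GL}_R(S)$, unique up to $R^\times$, such that $M_g\,\rho(h) = \rho(g \cdot h)\,M_g$ for all $h \in H$. All such pairs $(g,M_g)$ form a central extension of $\Sp(W)$ by $R^\times$ acting on $S$. Over $K$, the $M_g$ can be chosen to form a smooth representation.
\end{cor}

\begin{proof}
The representation $h \mapsto \rho(g \cdot h)$ on $S$ is an irreducible object of $\Rep$. Theorem \ref{svn} and Proposition \ref{props} b) thus give the first two assertions. For $g \in K$ and $a \in A$, write $ga = a+2b$ with $b \in A$. Then
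$$\tfrac12\langle (ga)_X,(ga)_Y\rangle - \tfrac12\langle a_X,a_Y\rangle = \langle a_X,b_Y\rangle + \langle b_X,a_Y\rangle + 2\langle b_X,b_Y\rangle \in \dd,$$
so $g$ preserves $A_H$ and $\psi_A$. We may then take $M_g(h \otimes 1) = (g \cdot h) \otimes 1$, which is a representation of $K$. It is smooth because $g \mapsto g \cdot h$ is continuous and $S$ is smooth.
\end{proof}

\end{document}
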